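\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\braid}{\operatorname{braid}}
\newcommand{\lk}{\operatorname{lk}}

\title{Framed holonomic knots and movies of chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ekholm and Wolff proved that the Whitney index $W$ and the self linking number $S$ of a framed holonomic knot in the class $K$ satisfy $W\le-\braid(K)$ and $W+|S|\le 2g(K)-1$. Their argument rests on holonomic Reidemeister moves and on Bennequin's inequality for Legendrian knots.

We give an elementary proof which assumes neither. One explicit shear of $3$-space turns the knot into a closed braid. The genus bound for closed braids is then proved by an induction on systems of disjoint chords in a disk.

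We also recover the Ekholm--Wolff splitting of $S$, by expressing its summands through linking numbers in a cyclic cover.
\end{abstract}

\section{Introduction}

\subsection{Framed holonomic knots and their classical invariants}
Give $\R^3$ coordinates $(x_0,x_1,x_2)$ and the corresponding orientation. For a smooth function $f\colon S^1\to\R$, the curve $C=(f,f',f'')$ is called a {\em framed holonomic knot} if it is embedded and $(f',f'')$ never vanishes. Its {\em diagram} is the plane curve $(f,f')$. The {\em Whitney index} $W(C)$ is the winding number of $(f',f'')$ about the origin, and the {\em self linking number} is $S(C)=\lk(C,C+\eta\pa_{x_2})$ for small $\eta>0$. A path of framed holonomic knots is a {\em framed holonomic isotopy}.

The vector $(f',f'')$ points straight up exactly at the local minima of $f$, and there it turns clockwise. So $W(C)=-m$, where $m$ is the number of local minima. Our main purpose is to give a simple proof of the following result, \cite[Theorem 1.2]{EW}.

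\begin{thm}[Ekholm--Wolff]\label{main}
Suppose that the knot class $K$ has braid index $\braid(K)$ and genus $g(K)$. Every framed holonomic knot $C$ in $K$ satisfies
\begin{equation}\label{index}
W(C)\le-\braid(K)
\end{equation}
and
\begin{equation}\label{genus}
W(C)+|S(C)|\le 2g(K)-1.
\end{equation}
\end{thm}

\noindent
Theorem \ref{main} is proved in Subsection \ref{pfmain}. Apart from basic properties of linking numbers, the proof uses only general position, the Poincar\'e--Hopf formula, and the fact that a simple closed plane curve has total curvature $\pm2\pi$.

\subsection{Closed braids and Bennequin's inequality}
Let $A$ be the $x_0$-axis and let $\theta=\arg(x_1+ix_2)$. The half planes bounded by $A$ are called {\em pages}. A knot $B\subset\R^3-A$ is a {\em closed $m$-braid} if it meets each page transversely in $m$ points. Its {\em exponent sum} is $e(B)=\lk(B,B+\eta\pa_{x_0})$, the writhe of $B$ seen along the axis.

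\begin{prp}\label{shear}
A framed holonomic knot $C$ with $W(C)=-m$ is isotopic to a closed $m$-braid $B$ with $e(B)=S(C)$.
\end{prp}

\noindent
Proposition \ref{shear} can be extracted from the diagram moves of Vassiliev \cite{V} or of Yamada \cite{Y}. In Section \ref{secshear} we prove it by writing down $B$.

\begin{thm}[Bennequin \cite{B}]\label{ben}
If a closed $m$-braid $B$ lies in the knot class $K$, then $|e(B)|\le m+2g(K)-1$.
\end{thm}

\noindent
By Birman and Wrinkle \cite[proof of Theorem 1]{BW}, any closed braid can be made holonomic with $m$ and $e$ unchanged. Hence \eqref{genus} is equivalent to Theorem \ref{ben}, and its difficulty lies in the inequality which \cite{EW} quotes. We therefore prove Theorem \ref{ben} in full, in Sections \ref{secmovie} and \ref{secsurface}.

Besides Bennequin's own proof, there are proofs through contact topology (Eliashberg \cite{E} combined with Giroux \cite{G}), gauge theory (Rudolph \cite{R}), and Khovanov homology (Plamenevskaya \cite{P}, Shumakovitch \cite{S}). Ours is closest to the braid foliation method of Bennequin and of Birman and Menasco \cite{BM}, surveyed by Birman and Finkelstein \cite{BF}. From it we take the idea of slicing a Seifert surface by the pages, and the two counts \eqref{sum} and \eqref{difference}. The tree in Step 1 of Subsection \ref{pfmovie} is the one from which Ito and Kawamuro \cite{IK} build an overtwisted disk; they then appeal to tightness. Step 3 is a combinatorial version of changes of foliation followed by an exchange move, compare \cite[Lemma 3.2]{BF}.

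The simplification comes from discarding the knot and the surface before the induction begins. Only the chords belonging to one tree are kept, and the induction deletes a leaf of that tree. Since the modified chords need not come from a Seifert surface, no isotopy has to be constructed. Incompressibility, essential leaves, tilings, the analysis of vertices of low valence, and destabilizations all drop out.

\subsection{The summands of the self linking number}
The second theorem of Ekholm and Wolff, \cite[Theorem 1.3]{EW}, can also be proved without Reidemeister moves.

\begin{thm}[Ekholm--Wolff]\label{split}
Framed holonomic knots with $W=-m$ have integer invariants $S_1,\dots,S_{\lfloor m/2\rfloor}$ of framed holonomic isotopy whose sum is $S$. For a generic diagram they are given by \eqref{formula}.
\end{thm}

\noindent
Theorem \ref{split} is proved in Subsection \ref{pfsplit}. Formula \eqref{formula} is the definition of $S_j$ in \cite{EW}. The crossing count which leads to it is that of Fiedler's small state sum \cite{F}, applied to $C$ as a knot in the solid torus $\R^3-A$. Section \ref{secex} contains examples.

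\section{Shearing a holonomic knot into a closed braid}\label{secshear}

For $\lambda,\varepsilon>0$, consider the diffeomorphism
$$
\Phi(x_0,x_1,x_2)=\Bigl(x_0,\;x_1,\;x_2-\lambda x_0\sqrt{x_1^2+\varepsilon^2}\Bigr).
$$
It is isotopic to the identity and commutes with translations along $\pa_{x_2}$.

\subsection{Proof of Proposition \ref{shear}}
Put $B=\Phi\circ C=(f,f',z)$. Thus $z=f''-\lambda f\rho$, where $\rho=\sqrt{(f')^2+\varepsilon^2}$. Differentiating, we find
\begin{align*}
f'z'-f''z&=f'f'''-(f'')^2-\lambda(f')^2\rho+\lambda\varepsilon^2ff''/\rho\\
&\le\bigl[f'f'''-(f'')^2-\lambda|f'|^3\bigr]+\lambda\varepsilon|ff''|.
\end{align*}
Near the zeros of $f'$ we have $f'f'''-(f'')^2<0$, so the bracket is negative on all of $S^1$ when $\lambda$ is large. Fix such a $\lambda$ and then take $\varepsilon$ so small that
\begin{equation}\label{turn}
f'z'-f''z<0.
\end{equation}
This says that $B$ avoids $A$ and that $\theta$ has negative derivative along $B$. The plane $x_1=0$ consists of two pages and meets $B$ at the $2m$ critical points of $f$. Hence $B$ is a closed $m$-braid.

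Wherever the middle component of $B'=(f',f'',z')$ vanishes, \eqref{turn} gives $f'z'<0$. So none of the vectors $s\pa_{x_0}+(1-s)\pa_{x_2}$, $0\le s\le1$, is ever tangent to $B$, and
$$
e(B)=\lk(B,B+\eta\pa_{x_2})=\lk(C,C+\eta\pa_{x_2})=S(C).
$$
This proves the proposition.\qed

\section{Movies of chords}\label{secmovie}

\subsection{Jumps and swaps}
For points $a,b$ on the boundary of a round disk, $(a,b)$ denotes the open counterclockwise arc from $a$ to $b$, and $ab$ denotes the closed chord. Fix finitely many boundary points, called {\em roots}. A {\em state} $\phi$ assigns to each root $v$ another boundary point $\phi(v)$, its {\em head}, so that the chords $v\phi(v)$ are pairwise disjoint. Only the cyclic order of the points will matter.

There are two kinds of {\em moves} from one state to another. In a {\em jump} exactly one root changes its head. In a {\em swap} two roots trade heads and nothing else changes. The head of $v$ moves {\em right} if its new position lies in $(v,\phi(v))$, which is the arc on the right of the chord directed from $v$ to $\phi(v)$. Otherwise it moves {\em left}.

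The two roots and the two heads in a swap alternate around the circle, since neither way of pairing them produces a crossing. If $v,p,w,q$ are in counterclockwise order, then in the swap
\begin{equation}\label{swap}
\{vp,\,wq\}\longrightarrow\{vq,\,wp\}
\end{equation}
both heads move left, and in its inverse both move right. So each move is either a left move or a right move.

\begin{dfn}
A {\em movie} is a finite cyclic sequence of states in which consecutive states are equal or differ by a move. A set of roots is {\em closed} if its members never jump, and swap only with one another.
\end{dfn}

\begin{prp}\label{movie}
A movie with $k$ roots and no nonempty closed set has at least $k$ left moves and at least $k$ right moves.
\end{prp}

\subsection{Proof of Proposition \ref{movie}}\label{pfmovie}
By reflection it suffices to treat left moves. To a movie associate the graph whose vertices are the roots, with an edge for each left swap and a loop for each left jump. Call the movie {\em bad} if this graph is a tree and the movie contains a jump. All jumps in a bad movie are thus right jumps.

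\medskip
\noindent{\bf Step 1.} {\em A counterexample yields a bad movie.}
The graph of a counterexample has fewer edges than vertices, so one of its components is a tree. Erase all roots outside this tree, along with their chords. A swap between a remaining root and an erased one was a right swap, and becomes a right jump. The remaining roots did not form a closed set, so the new movie contains a jump.

\medskip
\noindent{\bf Step 2.} {\em A bad movie yields a bad movie without right swaps.}
Put a token on each head. In a right move let each token stay with its root and travel to the new head. In a left swap let the tokens stay at their points, so that they trade roots. One period of the movie permutes the tokens among the roots by a product of transpositions, one for each edge of the tree. Each factor merges two cycles, so the product is a single cycle. Hence one token, followed through several periods, takes part in every right move.

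If there is a right swap, this token therefore at some time jumps to a point $p$ and next leaves $p$ in a right swap
$$
\{vq,\,wp\}\longrightarrow\{vp,\,wq\},
$$
with $v,p,w,q$ in counterclockwise order. Its stay at $p$ is shorter than a period, because $p$ is not a head just before the jump. Throughout this stay, replace $p$ by a new point $p'$ slightly counterclockwise from $p$. The chords $vp$ and $wp'$ are disjoint, so we may replace the swap by the two right jumps
$$
\{vq,\,wp'\}\longrightarrow\{vp,\,wp'\}\longrightarrow\{vp,\,wq\}.
$$
All other moves keep their kind and direction. The movie is still bad and has one right swap fewer. Repeat until none is left.

\medskip
\noindent{\bf Step 3.} {\em There is no bad movie without right swaps.}
Suppose otherwise, and take one with as few roots as possible. A head which moves only right cannot return, so there are at least two roots. Let $v$ be a leaf of the tree and let \eqref{swap} be its only swap. Number the states $\phi_0,\dots,\phi_T$ so that this swap leads from $\phi_T$ to $\phi_0$. As $t$ runs from $0$ to $T$, the head of $v$ goes from $q$ to $p$ by right jumps. So the arcs $D_t=(\phi_t(v),v)$ on the left of its chord increase with $t$. Every other chord, and every move not involving $v$, lies on one side of the chord of $v$.

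We delete $v$ and reorder the remaining moves, making first those on the right of its chord and then those on the left. To be precise, for each root $u\ne v$ put $\psi(u)=\phi_t(u)$, where $t$ is the first time at which $u\in D_t$, or $t=T$ if there is no such time. The points $v,\phi_0(v),\dots,\phi_T(v)$ cut the circle into open arcs. Each chord of $\psi$ has both ends in one of these arcs, since the other chords stand still while $v$ jumps. Chords of $\psi$ in the same arc come from the same $\phi_t$. Hence $\psi$ is a state on the roots $u\ne v$, and so are
$$
\alpha_t(u)=\begin{cases}\psi(u)&\text{if }u\in D_t,\\ \phi_t(u)&\text{if }u\notin D_t,\end{cases}
\qquad
\beta_t(u)=\begin{cases}\phi_t(u)&\text{if }u\in D_t,\\ \psi(u)&\text{if }u\notin D_t.\end{cases}
$$
With $v$ deleted, we obtain the sequence
\begin{equation}\label{reordered}
\phi_0=\alpha_0,\ \alpha_1,\ \dots,\ \alpha_T=\psi=\beta_0,\ \beta_1,\ \dots,\ \beta_T=\phi_T.
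\end{equation}
A jump of $v$ changes neither $\alpha_t$ nor $\beta_t$. Each move not involving $v$ occurs exactly once: among the $\beta_t$ if it takes place in $D_t$, and among the $\alpha_t$ otherwise.

Now let the adjacent arcs $I=[q,v)$ and $J=(v,p]$ trade places, each keeping its internal order. The cyclic order on the complement of $I$ is unchanged. No chord of any $\alpha_t$ joins $I$ to its complement, and no move among the $\alpha_t$ touches $I$. So the $\alpha_t$ remain states, and their moves keep their directions. The same holds for the $\beta_t$, with $J$ in place of $I$.

It remains to close up \eqref{reordered}. From $\phi_T$ to $\phi_0$ the only change is that the head of $w$ goes from $q$ to $p$. In the new order $w,p,q$ are counterclockwise, so this is a right jump. We have built a movie with a jump and without right swaps, whose graph is the old tree with the leaf $v$ removed. This contradicts minimality.\qed

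\section{Seifert surfaces and their movies}\label{secsurface}

\subsection{Slicing by the pages}
Let $B$ be a closed $m$-braid in the knot class $K$, and let $\Sigma$ be a Seifert surface for $B$ of genus $g(K)$. By general position we may assume that $\Sigma$ meets a thin tube about $A$ in finitely many flat disks perpendicular to $A$, and that $\theta$ is a Morse function on $\Sigma-A$ with distinct critical values. Identify all pages by rotation about $A$, and orient them accordingly.

A regular page meets $\Sigma$ in disjoint arcs and circles, which we orient as level curves of $\theta$ in the oriented surface $\Sigma$. As $\theta$ is monotone along $B$, we can do this so that an arc starts at each of the $m$ points of $B$ in the page. All other endpoints lie on $A$. A point of $\Sigma\cap A$ is either an initial point in every page or a terminal point in every page.

When $\theta$ increases through a saddle, two oppositely directed strands touch and are reconnected. Just before they touch, either each has the other on its left or each has the other on its right. We speak of a {\em left} or a {\em right} saddle accordingly. If an arc is involved, then either two arcs trade terminal points, or one arc absorbs or emits a circle.

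For each saddle of the last kind, cut $\Sigma$ along the circle in question, in a nearby page. Let $F$ be the component containing $B$. Its genus $g(F)$ is at most $g(K)$. The only level circles in $F$ lie in the thin annuli between such saddles and their cuts, so each critical point in $F$ is a saddle involving an arc.

From now on we consider only $F$. Let $k$ be the number of initial points on $A$; there are then $k+m$ terminal points. Let $L$ and $R$ be the numbers of left and right saddles between two distinct arcs, and let $c$ be the number of the other saddles.

\subsection{Proof of Theorem \ref{ben}}
The surface $F$ has $1+c$ boundary components. The level curves are transverse to one of them and tangent to the others. They have $2k+m$ sources and sinks and $L+R+c$ saddles. The Poincar\'e--Hopf formula reads $2k+m-(L+R+c)=1-2g(F)-c$, that is,
\begin{equation}\label{sum}
L+R=2k+m+2g(F)-1.
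\end{equation}

Next let $\tau(\theta)$ be the sum of the signed total curvatures of the arcs in the page $\theta$, circles being ignored. The reconnection at a left saddle replaces two antiparallel strands by two left U-turns, which adds $2\pi$ to the total curvature of the curves involved. At a right saddle it subtracts $2\pi$. So the saddles between two arcs change $\tau$ by $2\pi(L-R)$ in all.

The other saddles do not change $\tau$. Indeed, an arc reaches $A$, so it lies outside any circle which it is about to absorb. At a left saddle the circle thus has its exterior on its left, and its total curvature $-2\pi$ cancels the $2\pi$ gained. At a right saddle both signs are reversed, and emission is absorption run backwards.

Between saddles $\tau$ changes only by the rotation of the initial tangent vectors at the points of $B$, because the arcs meet $A$ at right angles. These vectors define the Seifert framing of $B$, of self linking number $0$. The vector $\pa_{x_0}$ is constant in the page and defines a framing of self linking number $e(B)$. So during one revolution the initial tangent vectors together turn by $\pm2\pi e(B)$. Since $\tau$ returns to its initial value,
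\begin{equation}\label{difference}
|e(B)|=|L-R|.
\end{equation}

Finally, regard the page as a disk with boundary $A\cup\{\infty\}$, and take the $k$ initial points on $A$ as roots. The arcs which start there are disjoint, so their terminal points define a state. It can change only at a saddle between two arcs. There it undergoes a swap, a jump, or no change, according as two, one, or none of these arcs start at roots. An arc from a root separates the disk. At a left saddle the other arc, including its terminal point, lies on the left side, so the head moves left. At a right saddle it moves right.

We thus have a movie with at most $L$ left moves and at most $R$ right moves. It has no nonempty closed set: the arcs from such a set, with their thin annuli, would sweep out a union of components of $F$ disjoint from $B$, whereas $F$ is connected. Proposition \ref{movie} gives $\min(L,R)\ge k$. By \eqref{sum} and \eqref{difference},
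$$
|e(B)|=L+R-2\min(L,R)\le m+2g(F)-1\le m+2g(K)-1,
$$
as claimed.\qed

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
Let $W(C)=-m$. By Proposition \ref{shear}, the class $K$ contains a closed $m$-braid of exponent sum $S(C)$. Hence $\braid(K)\le m$, which is \eqref{index}. Theorem \ref{ben}, applied to this braid, is \eqref{genus}.\qed

\section{Linking numbers in a cyclic cover}

Let $C$ be a framed holonomic knot with $W(C)=-m$. The loop $f'+if''$ has winding number $-m$, so it has a smooth $m$-th root $\zeta\colon S^1\to\C-\{0\}$. The preimage of $C$ under the covering $(x_0,\xi)\mapsto(x_0,\xi^m)$ of $\R^3-A=\R\times(\C-\{0\})$ consists of the $m$ disjoint knots
$$
C_r=\bigl(f,\;e^{2\pi ir/m}\zeta\bigr),\qquad r\in\Z/m.
$$

\begin{dfn}
For $1\le j\le m/2$, put
$$
S_j(C)=\sum_{r\in\{j,-j\}\subset\Z/m}\lk(C_0,C_r).
$$
\end{dfn}

To state the diagram formula, let $X_a$ and $Y_a$, $a\in\Z/m$, be the successive arcs of the diagram above and below the $x_0$-axis. Each is a graph over an interval of that axis. For two distinct arcs $Z,Z'$ on the same side, let $N(Z,Z')$ be the number of their intersection points if their intervals overlap, and let $N(Z,Z')=1$ otherwise. We shall see that for generic $f$
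\begin{equation}\label{formula}
S_j(C)=\sum_{\{a,b\}\colon b-a=\pm j}\bigl(N(Y_a,Y_b)-N(X_a,X_b)\bigr),
\end{equation}
where the sum is over unordered pairs.

\subsection{Proof of Theorem \ref{split}}\label{pfsplit}
A framed holonomic isotopy avoids $A$, so it lifts to an isotopy of the link $\bigcup_rC_r$. Another choice of $\zeta$ only rotates the labeled link. Hence the integers $S_j$ are invariants, and we may take $f$ generic in order to compute them.

Project radially to a cylinder about $A$. Two curves can be separated by pushing either of them radially outwards and then along $A$. So their linking number is half the signed number of their crossings in this projection. A radial crossing of $C$ between the parts lying over $X_a$ and $X_b$, or over $Y_a$ and $Y_b$, has two lifts involving $C_0$. They are crossings with $C_{b-a}$ and with $C_{a-b}$, of the same sign as the original. Thus $S_j$ is the signed number of radial crossings of $C$ with $b-a=\pm j$.

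Let two arcs on the same side be the graphs of functions $y_a$ and $y_b$, and put $h=y_a-y_b$. In the coordinates $(x_0,x_1,x_2/x_1)$, whose orientation has the sign of $x_1$, the strands are $(x,y_a,y_a')$ and $(x,y_b,y_b')$, and the radial projection forgets the middle coordinate. The radial crossings are therefore the critical points of $h$, and their signs are those of $x_1hh''$.

Suppose that the intervals overlap. At each end of the common interval one graph meets the axis vertically, so $|h|$ starts out decreasing and ends up increasing. Hence $|h|$ has one more local minimum than it has local maxima. Exactly $N$ of the minima are zeros of $h$, so the signs of $hh''$ at the critical points of $h$ add up to $1-N$. This is also true when the intervals are disjoint. The pair $X_a,X_b$ thus contributes $1-N(X_a,X_b)$ and the pair $Y_a,Y_b$ contributes $N(Y_a,Y_b)-1$, which proves \eqref{formula}.

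Now sum \eqref{formula} over $j$. Pairs of upper arcs with disjoint intervals correspond bijectively to pairs consisting of a local maximum and a higher local minimum of $f$. So do pairs of lower arcs with disjoint intervals, and these terms cancel. What remains is the number of double points of the diagram below the axis minus the number above it. In the projection along $\pa_{x_2}$, a double point has the sign of $-x_1(h')^2$. So the sum is $S(C)$.\qed

\section{Examples}\label{secex}

Proposition \ref{movie} is sharp: take $k$ short chords far apart, and let each jump once to the left and then back. Its hypothesis cannot be dropped. The swap \eqref{swap} followed by its inverse is a movie with two roots and only one left move, and the two roots form a closed set.

To illustrate Theorem \ref{split}, draw the closures of the $4$-braids $\sigma_1^{-1}\sigma_3^{-1}\sigma_2$ and $\sigma_1^{-1}\sigma_2^{-1}\sigma_3$ clockwise about the origin, with the negative crossings above the $x_0$-axis and the positive ones below. Closed braid diagrams of this form are realized by holonomic knots, see \cite{V} and \cite[Section 2]{BW}. Both are unknots with $W=-4$ and $S=-1$. Trace \cite{T} proved that the knot class, $W$ and $S$ determine a diagram up to regular isotopy, so the two diagrams are regularly isotopic.

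Smoothing the crossing $\sigma_i^{\pm1}$ leaves closed braids with $i$ and $4-i$ strands, so this crossing contributes its sign to $S_{\min(i,4-i)}$. Hence $(S_1,S_2)$ equals $(-2,1)$ for the first knot and $(0,-1)$ for the second. As in the examples of \cite[Section 5]{EW}, no framed holonomic isotopy joins them.

\end{document}
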